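\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\Mb}{\mathcal{M}_b(\Omega)}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ot}{\overline{t}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\begin{document}

\title[The two thresholds of a jumping problem]{The two thresholds of a
jumping problem for the $p$-Laplacian with arbitrary measure data}
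\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Ambrosetti--Prodi type for the $p$-Laplacian with
arbitrary bounded Radon measures as data, under a one-sided jumping
condition. We then answer the question whether the threshold for one
solution equals the threshold for two. In general it does not, whatever
the domain, the exponent and the measure multiplying the parameter.
It does when that measure dominates the modulus of continuity of the
nonlinearity; for bounded data on smooth domains this holds for
every $p>1$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a bounded, connected, open set $\Omega\subseteq\R^N$ and an exponent
$1<p<\infty$. This paper concerns the number of solutions of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta_p u=g(x,u,\nabla u)+t\mu_0+\mu_1&\quad\text{in $\Omega$},\\
u=0&\quad\text{on $\partial\Omega$},
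\end{cases}
\end{equation}
as $t$ varies in $\R$. Here $\mu_0,\mu_1$ belong to the space $\Mb$ of
bounded Radon measures, and we always suppose $\mu_0\geq0$, $\mu_0\neq0$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$.
Our standing assumptions on the Carath\'eodory function $g$ are:
\begin{itemize}
\item[$(g_1)$] \emph{$|g(x,s,\xi)|\leq\alpha(x)+\beta|s|^{p-1}
+\beta|\xi|^{p-1}$ for some $\alpha\in L^1(\Omega)$ and $\beta\geq0$;}
\item[$(g_2)$] \emph{there are $\ul<\lambda_1<\ol$ such that, for a.e. $x$
and all sequences $\varrho_n\to+\infty$, $s_n\to s$, $\xi_n\to\xi$,}
\[
\limsup_n\frac{g(x,\varrho_ns_n,\varrho_n\xi_n)}{\varrho_n^{p-1}}
\leq g_*(s):=\ul\,(s^+)^{p-1}-\ol\,(s^-)^{p-1}.
\]
\end{itemize}
The model case is $g=g_*$. Solutions are meant in the renormalized sense
of~\cite{DMOP}. They are the entropy solutions of~\cite{BGO} when the data
are \emph{diffuse}, that is, vanish on sets of zero $p$-capacity.

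\begin{thm}\label{thm:main}
There are real numbers $\ut\leq\ot$ such that \eqref{eq:main} has no
solution for $t<\ut$, at least one solution for $t\geq\ut$, and at least
two solutions for $t>\ot$.
\end{thm}

\textsc{Colturato} and \textsc{Degiovanni}~\cite[Theorem~1.1]{CD} proved
this when $\mu_0,\mu_1$ are diffuse and the limit in $(g_2)$ exists and
equals $g_*(s)$. Theorem~\ref{thm:main} removes both restrictions.
For instance, Dirac masses are now allowed when $p\leq N$.

From now on $\ot$ is the least number with the stated property.
The full Ambrosetti--Prodi alternative is the equality $\ut=\ot$, which is
recorded in~\cite{CD} as apparently open even for regular data.
To state a sufficient condition, put
$D(\xi,\xi')=(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi')$ and consider:
\begin{itemize}
\item[$(g_3)$] \emph{there are $\gamma\geq0$ and $\Phi\in L^\infty(\Omega)$,
with $\mu_0\geq\Phi$, $\Phi>0$ a.e., and $\essinf\Phi>0$ if $p>2$, such that
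for every $\eps>0$ there is $C_\eps$ with}
\[
g(x,s,\xi)-g(x,s',\xi')\leq\eps\Phi(x)
+C_\eps\bigl[(1+|s|+|s'|)^\gamma(s-s')+D(\xi,\xi')^{1/2}\bigr]
\]
\emph{for a.e. $x$, all $s>s'$ and all $\xi,\xi'$.}
\end{itemize}

\begin{thm}\label{thm:equal}
We have $\ut=\ot$ in each of the following cases:
\begin{itemize}
\item[$(a)$] $p>2N/(N+1)$ and $(g_3)$ holds, with $\gamma=0$ if $p<2$ and
with $\gamma(N-p)<p$ if $p\geq2$;
\item[$(b)$] $p>1$ is arbitrary, $\partial\Omega$ is of class $C^2$,
$\alpha,\mu_0,\mu_1\in L^\infty(\Omega)$, and $(g_3)$ holds for
$(s,\xi),(s',\xi')$ in bounded sets, with $C_\eps$ depending on the set.
\end{itemize}
\end{thm}

The last condition in $(b)$ is automatic if $g$ is continuous on
$\overline\Omega\times\R\times\R^N$ and $\essinf\mu_0>0$. For $p\leq2$ it
also holds if $g=g(s)$ is locally Lipschitz and $\mu_0>0$ a.e.
Case $(a)$ covers $g=g_*$, with any $\mu_1$ and any $\mu_0$ larger than a
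positive constant, provided $p>2N/(N+1)$ and $(p-2)^+(N-p)<p$. The latter
inequality is no restriction when $N\leq5$. We do not know whether the
ranges of exponents in $(a)$ are optimal.

Without an additional assumption the equality is false. In all the
following examples $\alpha$ is constant and the limit in $(g_2)$ exists and
equals $g_*(s)$, as required in~\cite{CD}.

\begin{thm}\label{thm:gap}
The strict inequality $\ut<\ot$ occurs in the following situations.
\begin{itemize}
\item[$(a)$] Let $\Omega$, $p$, $\mu_0$ and $\ul<\lambda_1<\ol$ be
arbitrary, and let $\mu_1=0$. There is $g=g(x,s)$ such that
\eqref{eq:main} is solvable for $t=-1$ and has only the zero solution
for $t=0$.
\item[$(b)$] Let $\Omega$ be arbitrary, $p>2$, $\ul<0$ and $g=g_*$.
There are $\mu_0,\mu_1\in C_c(\Omega)$ such that \eqref{eq:main} has
exactly one solution for each $t\in[0,1]$.
\item[$(c)$] Let $p\neq2$. There are an interval $\Omega$, a function
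$\mu_0\in C(\overline\Omega)$ positive in $\Omega$, a function
$\mu_1\in L^\infty(\Omega)$ and a continuous $g=g(s)$ such that
\eqref{eq:main} has exactly one solution for each $t\in[-1,0]$.
Moreover, $g(s)+\lambda|s|^{p-2}s$ is nondecreasing for some $\lambda$,
and $g$ is locally Lipschitz if $p>2$.
\end{itemize}
\end{thm}

By $(a)$, no condition on $\mu_0$ alone implies $\ut=\ot$, even for $p=2$.
By $(c)$, the condition $\essinf\mu_0>0$ for continuous $g$ cannot be
relaxed to positivity inside $\Omega$, and the distinction between $p\leq2$
and $p>2$ in $(g_3)$ is necessary.

The subject originates with \textsc{Ambrosetti} and
\textsc{Prodi}~\cite{AP}. The comparison of a local degree~$1$ with a total
degree~$0$ is a classical tool, see~\cite{AH}, and semilinear problems with
$L^1$ or measure data are treated in~\cite{FS,O}. For the Dirichlet
$p$-Laplacian with regular data, results with two thresholds are due to
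\textsc{Koizumi} and \textsc{Schmitt}~\cite{KS} and to \textsc{Arcoya} and
\textsc{Ruiz}~\cite{AR}. As reported in~\cite{CD}, the equality result
of~\cite{AR} requires $p>2$. A single threshold has also been obtained,
with regular data, for a class of Dirichlet problems in~\cite{APS}, and for
periodic and Neumann problems with $\mu_0=1$ in~\cite{M,dPM}.

We take from~\cite{CD} the rescaling to a homogeneous problem, the
separation of two solutions by the size of their negative parts, and the
use of the truncation of~\cite{DH}. The degree used in~\cite{CD} is defined
for diffuse data only, and for general measures we have no uniqueness or
comparison theorem at our disposal. We therefore use the Leray--Schauder
degree on approximating problems, which are built so as to preserve the
order of the data.

Section~\ref{sect:ren} presents renormalized solutions and this
approximation. Section~\ref{sect:hom} derives a priori bounds from the
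homogeneous problem, and Section~\ref{sect:deg} contains the degree
argument. Large values of $t$ are treated in Section~\ref{sect:large}.
Theorems~\ref{thm:main} and~\ref{thm:equal} are proved in
Section~\ref{sect:proof}, and Theorem~\ref{thm:gap} in
Section~\ref{sect:gap}.

\section{Renormalized solutions}\label{sect:ren}
For $\sigma\in\Mb$ we set $\|\sigma\|=|\sigma|(\Omega)$ and write
$\sigma=\sigma_d+\sigma_s$, where $\sigma_d$ is diffuse and $\sigma_s$ is
concentrated on a set of zero $p$-capacity. Integrable functions are
identified with measures, and $\cE=\Mb\cap W^{-1,p'}(\Omega)$. Unless
otherwise indicated, integrals are Lebesgue integrals over $\Omega$.

Let $T_k$ be the truncation at the levels $\pm k$. Let $\cT$ be the set of
a.e. finite functions $u$ with $T_k(u)\in\W$ for all $k$, the gradient being
defined by $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$. For $u,b\in\cT$ put
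$u\vee b=\max\{u,b\}$, $g(u)=g(x,u,\nabla u)$ and
\begin{gather*}
[u]=|u|^{p-1}+|\nabla u|^{p-1},\qquad \cN(u)=\int[u],\\
J(u,b)=\int_{\{u<b\}}\bigl(|b-u|^{p-1}+|\nabla b-\nabla u|^{p-1}\bigr).
\end{gather*}
We say that $u_n\to u$ \emph{in $\cT$} if
$(u_n,\nabla u_n)\to(u,\nabla u)$ a.e. and $([u_n])$ is bounded in some
$L^s(\Omega)$ with $s>1$. Recall that $\nabla u=\nabla b$ a.e. in $\{u=b\}$.
Hence, if $u_n\to u$ and $b_n\to b$ in $\cT$, then
$u_n\vee b_n\to u\vee b$ in $\cT$. By Vitali's theorem we also have
$g(u_n)\to g(u)$ in $L^1(\Omega)$, $\cN(u_n)\to\cN(u)$ and
$J(u_n,b_n)\to J(u,b)$.

\begin{defn}
Let $p\leq N$. A function $u\in\cT$ is a \emph{(renormalized) solution with
datum} $\sigma\in\Mb$, written $-\Delta_pu=\sigma$, if
$|\nabla u|^{p-1}\in L^s(\Omega)$ for all $s<N'$ and
\begin{multline}\label{eq:ren}
\int|\nabla u|^{p-2}\nabla u\cdot\nabla(h(u)\zeta)\\
=\int h(u)\zeta\,d\sigma_d+h(+\infty)\int\zeta\,d\sigma_s^+
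-h(-\infty)\int\zeta\,d\sigma_s^-
\end{multline}
whenever $h$ is Lipschitz with $h'$ compactly supported,
$\zeta\in W^{1,s}(\Omega)\cap L^\infty(\Omega)$ for some $s>N$, and
$h(u)\zeta\in\W$. Here $u$ is taken quasi continuous.
If $p>N$, a solution is a weak solution in $\W$.
\end{defn}

A weak solution in $\W$ with datum in $\cE$ is a renormalized solution.
When $p>N$ we have $\sigma_s=0$ and $\Mb$ embeds compactly in
$W^{-1,p'}(\Omega)$, so the next two statements are elementary in that case.

\begin{prop}[{\cite[Section~4]{B6}, \cite[Section~4]{DMOP}}]\label{prop:est}
Let $v\in\cT$ satisfy $\int|\nabla T_k(v)|^p\leq kA$ for all $k>0$.
If $1\leq q_0<\infty$, $q_0(N-p)<N$ and $1\leq q_1<\min\{N',p'\}$, then
\[
\bigl\||v|^{p-1}\bigr\|_{q_0}+\bigl\||\nabla v|^{p-1}\bigr\|_{q_1}\leq CA .
\]
\end{prop}

We fix $q$ with $1<q<\min\{N',p'\}$. If $-\Delta_pu=f+\sigma$ with
$f\in L^1(\Omega)$, the choices $h(s)=T_k(s)$ and $h(s)=-T_k(s^-)$
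in~\eqref{eq:ren} give
\begin{equation}\label{eq:est}
\|[u]\|_q\leq C(\|f\|_1+\|\sigma\|),\qquad
\|[u^-]\|_q\leq C\Bigl(\int_{\{u<0\}}|f|+\|\sigma^-\|\Bigr).
\end{equation}

We write $\sigma_n\rightsquigarrow\sigma$ if
$\sigma_n=\sigma_d+\rho_n-\rho_n'$, where $\rho_n,\rho_n'\geq0$ converge
narrowly (against bounded continuous functions) to $\sigma_s^+,\sigma_s^-$.
This holds if $\|\sigma_n-\sigma\|\to0$. Moreover,
$\sigma_n\rightsquigarrow\sigma$ and $\|\nu_n-f\|\to0$ with
$f\in L^1(\Omega)$ imply $\sigma_n+\nu_n\rightsquigarrow\sigma+f$.

\begin{thm}\label{thm:dmop}
\begin{itemize}
\item[$(a)$] Every $\sigma\in\Mb$ is the datum of some solution.
\item[$(b)$] A sequence of solutions whose data are bounded in $\Mb$ has a
subsequence converging in $\cT$. If the data are $f_n+\sigma_n$, with
$f_n\to f$ weakly in $L^1(\Omega)$ and $\sigma_n\rightsquigarrow\sigma$,
the limit is a solution with datum $f+\sigma$.
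\item[$(c)$] If $-\Delta_pb=\sigma$, then $b$ is finite quasi everywhere and
\[
-\Delta_pT_k(b)=\chi_{\{|b|<k\}}\sigma_d+\lambda_k^+-\lambda_k^-,
\]
where $\lambda_k^\pm\geq0$ are bounded diffuse measures converging narrowly
to $\sigma_s^\pm$.
\end{itemize}
\end{thm}
\begin{proof}
See \cite[Theorems~2.33, 3.1, 3.4 and Section~5.1]{DMOP}, and also the
account in~\cite[Section~2.1]{AB}.
\end{proof}

\begin{rem}\label{rem:reg}
If $\alpha$ and $t\mu_0+\mu_1$ are bounded functions, every solution
of~\eqref{eq:main} belongs to $\W$ by~\cite[Theorem~3.4]{CD}. If $u\in\W$
and $|\Delta_pu|\leq C(1+[u])$, then $u$ is bounded and continuous in
$\Omega$, and $u\in C^1(\overline\Omega)$ when $\partial\Omega$ is of class
$C^2$. The corresponding norms are bounded in terms of $C$ and
$\|\nabla u\|_p$; see~\cite{LU,L}.
\end{rem}

The point of the next lemma is that $\nu$ may cancel part of $\sigma_s^-$.

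\begin{lem}\label{lem:order}
Let $-\Delta_pb=\sigma$ and let $\nu\in\Mb$, $\nu\geq0$. There are
truncations $b_n=T_{k_n}(b)$, with $k_n\to\infty$, and nonnegative
$\nu_n\in\cE$ such that
\[
-\Delta_pb_n\in\cE,\qquad -\Delta_pb_n+\nu_n\rightsquigarrow\sigma+\nu .
\]
\end{lem}
\begin{proof}
If $p>N$, take $b_n=b$ and $\nu_n=\nu$. Otherwise write
$\rho:=\min\{\nu_s,\sigma_s^-\}=\vartheta\sigma_s^-$ with
$0\leq\vartheta\leq1$. Then
\[
(\sigma+\nu)_s^+=\sigma_s^++\nu_s-\rho,\qquad
(\sigma+\nu)_s^-=\sigma_s^--\rho .
\]
Choose continuous $\vartheta_n:\Omega\to[0,1]$ converging to $\vartheta$ in
$L^1(\sigma_s^-)$. Narrow convergence of nonnegative measures is
metrizable, so we can pick $k_n\to\infty$ such that
$\vartheta_n\lambda_{k_n}^-\to\rho$ narrowly. Choose also nonnegative
$\rho_n\in C_c^\infty(\Omega)$ converging narrowly to $\nu_s-\rho$.
The measure $\tilde\nu_n=\nu_d+\rho_n+\vartheta_n\lambda_{k_n}^-$ is
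nonnegative and diffuse, and
\[
-\Delta_pb_n+\tilde\nu_n=\chi_{\{|b|<k_n\}}\sigma_d+\nu_d
+(\lambda_{k_n}^++\rho_n)-(1-\vartheta_n)\lambda_{k_n}^-
\rightsquigarrow\sigma+\nu .
\]
Every nonnegative bounded diffuse measure has an integrable density with
respect to a nonnegative element of $\cE$; see~\cite{DM} and the proof
of~\cite[Theorem~2.1]{BGO}. Truncating this density, we find
$\nu_n\in\cE$ with $\nu_n\geq0$ and $\|\nu_n-\tilde\nu_n\|\leq1/n$.
\end{proof}

In particular, for every $\sigma\in\Mb$ there are $\sigma_n\in\cE$ with
$\sigma_n\rightsquigarrow\sigma$. They can be taken nonnegative if
$\sigma\geq0$, by applying the lemma with $b=0$.

\section{The homogeneous limit and a priori bounds}\label{sect:hom}
The first lemma extends \cite[Theorem~4.2]{CD} to general measures.
Inequality~\eqref{eq:picone} is a form of Picone's inequality,
cf.~\cite{AlH}.

\begin{lem}\label{lem:hom}
Let $-\Delta_pz=G+\nu$, with $G\in L^1(\Omega)$ and $\nu\in\Mb$.
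\begin{itemize}
\item[$(a)$] If $\nu\leq0$ and $G\leq\lambda(z^+)^{p-1}$ with
$\lambda<\lambda_1$, then $z\leq0$.
\item[$(b)$] Let $z\geq0$ and $\nu\geq0$ in a connected open set
$\Omega'\subseteq\Omega$. Then
\begin{equation}\label{eq:picone}
\int\frac{G\,\zeta^p}{(z+\eps)^{p-1}}\leq\int|\nabla\zeta|^p
\qquad\text{for $\eps>0$ and $0\leq\zeta\in C_c^\infty(\Omega')$}.
\end{equation}
If also $G\geq-C[z]$ in $\Omega'$, then either $z=0$ a.e. in $\Omega'$ or
$z>0$ a.e. in $\Omega'$.
\item[$(c)$] If $\nu\leq0$ and $G\leq g_*(z)$, then $z=0$ and $\nu=0$.
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ We may suppose $\lambda\geq0$. For $m\geq0$ let $A_m=\{z>m\}$ and
$v=(z-m)^+$. By~\eqref{eq:ren},
\begin{equation}\label{eq:level}
\int|\nabla T_k(v)|^p\leq\lambda\int_{A_m}z^{p-1}T_k(v).
\end{equation}
Proposition~\ref{prop:est} gives
\[
\|v^{p-1}\|_q\leq C\int_{A_m}z^{p-1}
\leq C|A_m|^{1/q'}\|v^{p-1}\|_q+Cm^{p-1}|A_m| .
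\]
For large $m$ the first term on the right is absorbed, and we obtain
$|A_{2m}|\leq C|A_m|^q$. Thus $|A_m|$ decays faster than any power of $m$,
and $z^+\in L^p(\Omega)$. Taking $m=0$ and $k\to\infty$
in~\eqref{eq:level}, we get
$\lambda_1\|z^+\|_p^p\leq\lambda\|z^+\|_p^p$. Hence $z^+=0$.

$(b)$ Put $\ell=\log(1+z/\eps)$ in $\Omega'$. We test with
$(T_k(z^+)+\eps)^{1-p}\zeta^p$ and let $k\to\infty$, obtaining
\[
(p-1)\int\zeta^p|\nabla\ell|^p+\int\frac{G\,\zeta^p}{(z+\eps)^{p-1}}
\leq p\int\zeta^{p-1}|\nabla\ell|^{p-1}|\nabla\zeta|<\infty .
\]
Young's inequality yields~\eqref{eq:picone}. If $G\geq-C[z]$, then
$G(z+\eps)^{1-p}\geq-C(1+|\nabla\ell|^{p-1})$, so $\nabla\ell$ is bounded in
$L^p_{loc}(\Omega')$ uniformly in $\eps$. If $z$ vanishes on a subset of
$\Omega'$ of positive measure, Poincar\'e's inequality bounds $\ell$ in
$L^p_{loc}(\Omega')$ as $\eps\to0$. This forces $z=0$ in $\Omega'$.

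$(c)$ By $(a)$ we have $v=-z\geq0$, and $-G\geq\ol v^{p-1}$. If $v\neq0$,
then $v>0$ a.e. by $(b)$, and letting $\eps\to0$ in~\eqref{eq:picone} for
$v$ gives $\ol\leq\lambda_1$. So $z=0$. Then $G+\nu=0$ with $G\leq0$ and
$\nu\leq0$, whence $\nu=0$.
\end{proof}

\begin{lem}\label{lem:blow}
Let $-\Delta_pu_k=f_k+\sigma_k$ and $\varrho_k\to+\infty$. Suppose that
$\cN(u_k)\leq C\varrho_k^{p-1}$, that $|f_k|\leq\alpha_k+C[u_k]$ with
$\varrho_k^{1-p}\|\alpha_k\|_1\to0$, and that
$\|\varrho_k^{1-p}\sigma_k-\nu\|\to0$. Then, along a subsequence,
$u_k/\varrho_k\to z$ in $\cT$, where $-\Delta_pz=G+\nu$ and
\[
|G|\leq C[z],\qquad
\liminf_k\varrho_k^{1-p}f_k\leq G\leq\limsup_k\varrho_k^{1-p}f_k
\quad\text{a.e.}
\]
\end{lem}
\begin{proof}
The data of $u_k/\varrho_k$ are bounded, so a subsequence converges in
$\cT$. Then $(\varrho_k^{1-p}f_k)$ is equi-integrable, and a further
subsequence has a weak limit $G$ in $L^1(\Omega)$. The pointwise bounds
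follow from Mazur's lemma and the equation from Theorem~\ref{thm:dmop}.
\end{proof}

Set $g_n=\chi_{\{\alpha\leq n\}}\,g$ and $g_\infty=g$.

\begin{prop}\label{prop:bound}
Let $\nu\in\Mb$, $\nu\geq0$, $\nu\neq0$. There are $C$ and $n_0$ such that,
for $n_0\leq n\leq\infty$ and $\sigma\in\Mb$:
\begin{itemize}
\item[$(a)$] if $-\Delta_pu=g_n(u)+\sigma-\kappa\nu$ with $\kappa\geq0$,
then $\kappa+\cN(u)\leq C(1+\|\sigma\|)$;
\item[$(b)$] if $-\Delta_pu=\theta g_n(u\vee b)+\sigma$ with
$0\leq\theta\leq1$, $b\in\cT$ and $\cN(b)<\infty$, then
$\cN(u)\leq C(1+\|\sigma\|+\cN(b))$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that one of the bounds fails with $C=n_0=k$ for every $k$. We index
the corresponding objects by $k$, call $\varrho_k^{p-1}$ the left hand side
of the bound, and apply Lemma~\ref{lem:blow}.

In case $(a)$ we obtain $-\Delta_pz=G-\kappa\nu$ with $\kappa\geq0$ and
$\kappa+\cN(z)=1$. By $(g_2)$ we have $G\leq g_*(z)$, which contradicts
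Lemma~\ref{lem:hom}$(c)$.

In case $(b)$ we take $\alpha_k=\alpha+\beta[b_k]$ and obtain
$-\Delta_pz=G$ with $\cN(z)=1$. Along a subsequence,
$(u_k\vee b_k)/\varrho_k$ and its gradient converge a.e. to $z^+$ and
$\nabla z^+$. Hence $G\leq\ul^+(z^+)^{p-1}$ and $|G|\leq\beta[z^+]$.
Lemma~\ref{lem:hom}$(a)$ gives $z^+=0$. Thus $G=0$ and $z=0$, again a
contradiction.
\end{proof}

\section{A degree argument for the approximating problems}\label{sect:deg}
Let $n_0$ correspond to $\nu=1$ in Proposition~\ref{prop:bound}. For
$n_0\leq n\leq\infty$, $\sigma\in\Mb$, $b\in\cT$ with $\cN(b)<\infty$, and
$0\leq\theta\leq1$, consider
\begin{equation}\label{eq:theta}
-\Delta_pu=(1-\theta)\,g_n(u\vee b)+\theta\,g_n(u)+\sigma .
\end{equation}
Its solutions satisfy
\begin{equation}\label{eq:bound}
\cN(u)\leq C(1+\|\sigma\|+\cN(b))
\qquad\text{if $\theta\in\{0,1\}$ or $J(u,b)\leq1$}.
\end{equation}
For $\theta\in\{0,1\}$ this is Proposition~\ref{prop:bound}.
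If $J(u,b)\leq1$, then $(g_1)$ gives
$\|g_n(u)-g_n(u\vee b)\|_1\leq C(1+\cN(b))$, and we apply part $(b)$ of that
proposition after adding $\theta(g_n(u)-g_n(u\vee b))$ to $\sigma$.

\begin{lem}\label{lem:limit}
Let $b_n\to b$ in $\cT$ and $\sigma_n\rightsquigarrow\sigma$. For infinitely
many $n$, let $u_n$ solve~\eqref{eq:theta} with
$(n,\theta_n,b_n,\sigma_n)$, where $\theta_n\in\{0,1\}$ or
$J(u_n,b_n)\leq1$. Then, along a subsequence, $\theta_n\to\theta$,
$u_n\to u$ in $\cT$, $J(u_n,b_n)\to J(u,b)$, and $u$
solves~\eqref{eq:theta} with $(\infty,\theta,b,\sigma)$.
\end{lem}
\begin{proof}
The data are bounded by~\eqref{eq:bound}, so a subsequence converges in
$\cT$. The terms containing $g_n$ then converge in $L^1(\Omega)$, and
Theorem~\ref{thm:dmop}$(b)$ applies.
\end{proof}

\begin{thm}\label{thm:degree}
Let $n_0\leq n<\infty$, $\sigma\in\cE$ and $b\in\W$, and consider the
solutions of~\eqref{eq:theta} in $\W$.
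\begin{itemize}
\item[$(a)$] There is a solution for $\theta=0$.
\item[$(b)$] Let $0<\eta\leq1$. Suppose that $J(u,b)\neq\eta$ for all
solutions with $0\leq\theta\leq1$, and that $J(u,b)<\eta$ for all solutions
with $\theta=0$. Then for $\theta=1$ there are solutions $u,v$ with
$J(u,b)<\eta<J(v,b)$.
\end{itemize}
\end{thm}
\begin{proof}
The maps $u\mapsto g_n(u)$ and $u\mapsto g_n(u\vee b)$ are continuous and
bounded on bounded sets from $\W$ to $L^{p'}(\Omega)$, which embeds
compactly in $W^{-1,p'}(\Omega)$. After inverting $-\Delta_p$, we may
therefore apply the Leray--Schauder degree in $\W$ to~\eqref{eq:theta} and
to the two families in Proposition~\ref{prop:bound}, with $\nu=1$.

For these equations, testing with $u$ gives
$\|\nabla u\|_p\leq C(1+\|u\|_p)$. By Sobolev's inequality and
interpolation,
$\|u\|_p\leq\eps\|\nabla u\|_p+C_\eps\cN(u)^{1/(p-1)}$. Hence some open ball
$\mathcal B\subseteq\W$ contains all solutions of the two families and all
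solutions covered by~\eqref{eq:bound}.

Let $d_\theta(U)$ be the degree of~\eqref{eq:theta} on $U$. The family in
Proposition~\ref{prop:bound}$(b)$ joins the equation with $\theta=0$ to
$-\Delta_pu=\sigma$. Thus $d_0(\mathcal B)=1$, which proves $(a)$. The
family in Proposition~\ref{prop:bound}$(a)$ has no solution for large
$\kappa$, so $d_1(\mathcal B)=0$.

In case $(b)$ let $U=\{u\in\mathcal B:J(u,b)<\eta\}$, which is open.
Homotopy and excision give $d_1(U)=d_0(U)=d_0(\mathcal B)=1$. By additivity,
$d_1(\{u\in\mathcal B:J(u,b)>\eta\})=-1$.
\end{proof}

\section{Large values of the parameter}\label{sect:large}
We write $\mu(t)=t\mu_0+\mu_1$.

\begin{thm}\label{thm:large}
For all sufficiently large $t$, problem~\eqref{eq:main} has solutions $u,v$
with $\cN(u^-)<1\leq\cN(v^-)$.
\end{thm}
\begin{proof}
Consider~\eqref{eq:theta} with $n=\infty$, $b=0$, $\sigma=\mu(t)$ and
$t\geq1$, and note that $J(u,0)=\cN(u^-)$. We claim that, for large $t$,
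its solutions satisfy
\begin{equation}\label{eq:claim}
\theta=0\ \text{ or }\ \cN(u^-)\leq1\quad\Longrightarrow\quad\cN(u^-)<1 .
\end{equation}
Let $u_k$ satisfy the premise, with $t_k\to+\infty$. Since
$\|\mu(t_k)^-\|\leq\|\mu_1\|$, estimate~\eqref{eq:est} gives
\[
\|[u_k^-]\|_q\leq C(\|\alpha\|_1+\beta+\|\mu_1\|).
\]
By~\eqref{eq:bound} we can apply Lemma~\ref{lem:blow} with
$\varrho_k^{p-1}=t_k$. The limit satisfies $z\geq0$ and
$-\Delta_pz=G+\mu_0$ with $|G|\leq C[z]$. As $\mu_0\neq0$, we have $z\neq0$,
so $z>0$ a.e. by Lemma~\ref{lem:hom}$(b)$. Hence $|\{u_k<0\}|\to0$ along the
subsequence, and $\cN(u_k^-)\to0$ by H\"older's inequality. This proves the
claim.

Fix such a $t$ and choose $\sigma_n\in\cE$ with
$\sigma_n\rightsquigarrow\mu(t)$. By Lemma~\ref{lem:limit}
and~\eqref{eq:claim}, the assumptions of Theorem~\ref{thm:degree}$(b)$ hold
for large $n$, with $b=0$ and $\eta=1$. Applying Lemma~\ref{lem:limit} to
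the two resulting sequences, we find solutions $u,v$ of~\eqref{eq:main} with
$\cN(u^-)\leq1\leq\cN(v^-)$. The first inequality is strict
by~\eqref{eq:claim}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:equal}}
\label{sect:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the set of $t$ for which~\eqref{eq:main} is solvable. By
Proposition~\ref{prop:bound}$(a)$ with $\nu=\mu_0$, the set $S$ is bounded
below, and $\cN$ is bounded on the solutions with $t$ in a bounded set.
Hence $S$ is closed, by Theorem~\ref{thm:dmop}$(b)$. It is nonempty by
Theorem~\ref{thm:large}. Put $\ut=\min S$. It remains to show that every
$t=\ut+\tau$ with $\tau>0$ belongs to $S$.

Let $b$ be a solution for $\ut$, and let $\Phi\in L^\infty(\Omega)$ satisfy
$0\leq\Phi\leq\mu_0$. (Here $\Phi=0$ would do.) Apply Lemma~\ref{lem:order}
with $\sigma=g(b)+\mu(\ut)$ and $\nu=\tau(\mu_0-\Phi)$. Then $b_n\to b$ in
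$\cT$ and
\begin{equation}\label{eq:sigman}
\sigma_n:=-\Delta_pb_n-g_n(b_n)+\tau\Phi+\nu_n\in\cE,\qquad
\sigma_n\rightsquigarrow\mu(t).
\end{equation}
Let $u\in\W$ solve~\eqref{eq:theta} with $(n,\theta,b_n,\sigma_n)$. Testing
with $w=(b_n-u)^+$ and using $\nu_n\geq0$, we get
\begin{equation}\label{eq:energy}
\mathcal D+\tau\int\Phi w\leq\theta\int\bigl(g_n(b_n)-g_n(u)\bigr)w,
\qquad\mathcal D:=\int_{\{w>0\}}D(\nabla b_n,\nabla u).
\end{equation}
For $\theta=0$ this gives $w=0$. So the solution provided by
Theorem~\ref{thm:degree}$(a)$ also solves the equation with $\theta=1$, and
Lemma~\ref{lem:limit} shows that $t\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
We keep the notation above, with $\Phi$ from $(g_3)$. In case $(b)$ we have
$b\in C^1(\overline\Omega)$ by Remark~\ref{rem:reg}, and we simply take
$n\geq\|\alpha\|_\infty$, $b_n=b$ and $\nu_n=\nu$ in~\eqref{eq:sigman}.
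We claim that there is $\eta\in(0,1]$, independent of $n$ and $\theta$, such
that
\begin{equation}\label{eq:sep}
J(u,b_n)\leq\eta\quad\Longrightarrow\quad w=0 .
\end{equation}

Suppose $J(u,b_n)\leq1$, and set
\[
B=(1+|u|+|b_n|)^\gamma,\qquad \Gamma=1+|\nabla u|+|\nabla b_n| .
\]
By~\eqref{eq:bound} the datum of $u$ is uniformly bounded in $\Mb$. It
follows that, for some $\rho>1$, we have the uniform bounds
\begin{equation}\label{eq:weights}
\begin{aligned}
&\|B^{p-1}\|_\rho\leq C,\quad\rho>N/p,&&\text{if $p\geq2$},\\
&\|B\|_\infty+\|\Gamma^{2-p}\|_\rho\leq C,\quad\rho>N/2,&&\text{if $p<2$}.
\end{aligned}
\end{equation}
In case $(a)$ this is Proposition~\ref{prop:est}. Indeed, the first line
requires $\gamma(N-p)<p$. The second requires $2-p<p$ if $N=1$, and
$(2-p)N/2<(p-1)N'$, that is $p>2N/(N+1)$, if $N\geq2$. In case $(b)$ the
functions $u$ are bounded in $\W$, as in the proof of
Theorem~\ref{thm:degree}, hence in $C^1(\overline\Omega)$ by
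Remark~\ref{rem:reg}. So \eqref{eq:weights} holds and the local form of
$(g_3)$ is applicable.

Insert $(g_3)$ with $\eps=\tau/2$ in~\eqref{eq:energy}. Young's inequality
gives $\mathcal D+\tau\int\Phi w\leq C_0\int Bw^2$, and therefore
\[
\mathcal D\leq C_0\int_ABw^2,\qquad A:=\{C_0Bw>\tau\Phi\}.
\]
We show that, for some $\kappa>0$,
\begin{equation}\label{eq:small}
\int_ABw^2\leq C|A|^\kappa\,\mathcal D .
\end{equation}
If $p\geq2$, then $\|\nabla w\|_p^p\leq C\mathcal D$. On $A$ we have
$Bw^2\leq CB^{p-1}w^p$, because $\essinf\Phi>0$ when $p>2$. So
\eqref{eq:small} follows from~\eqref{eq:weights} and the inequalities of
H\"older and Sobolev. If $p<2$, put $m=2\rho/(1+\rho)$. Then
\[
\|\nabla w\|_m^2\leq\|\Gamma^{2-p}\|_\rho\int\Gamma^{p-2}|\nabla w|^2
\leq C\mathcal D .
\]
Since $m>\max\{1,2N/(N+2)\}$, Sobolev's inequality gives
$\|w\|_s^2\leq C\mathcal D$ for some $s>2$, and~\eqref{eq:small} follows
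again.

Consequently, either $w=0$ or $|A|\geq c$, with a uniform $c>0$. On the
other hand, for $\eps\leq\tau/C_0$ we have
$A\subseteq\{\Phi<\eps\}\cup\{B>1/\eps\}\cup\{w>\eps^3\}$, so
\[
|A|\leq|\{\Phi<\eps\}|+C\eps^{p-1}+\eps^{-3(p-1)}J(u,b_n).
\]
Choosing first $\eps$ and then $\eta$ small, we obtain~\eqref{eq:sep}.

Since $w=0$ when $\theta=0$, Theorem~\ref{thm:degree}$(b)$ applies. It gives
solutions $u_n,v_n$ for $\theta=1$ with $J(u_n,b_n)=0$ and
$J(v_n,b_n)>\eta$. By Lemma~\ref{lem:limit}, problem~\eqref{eq:main} has
solutions $u,v$ with $J(u,b)=0$ and $J(v,b)\geq\eta$. As $t>\ut$ was
arbitrary, $\ot=\ut$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sect:gap}
Uniqueness is asserted only for bounded data. By Remark~\ref{rem:reg}, it
suffices to prove it among bounded continuous weak solutions.

\subsection*{Proof of $(a)$}
We may assume that $0\in\Omega$ and that $\mu_0(B_r)\leq Cr^N$ for all
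$r\leq4r_0$, where $B_{4r_0}\Subset\Omega$. Indeed, almost every point of
$\Omega$ has this property. Put $d(x)=|x|^{p'}$ and
$A_r=\{r/2\leq|x|\leq r\}$.

\emph{Step 1: a solution which is small near the origin.}
For $M>0$ there is a solution $\bar v\geq0$ of
\begin{equation}\label{eq:vbar}
-\Delta_p\bar v+M\min\{1,\bar v^+/d\}=\mu_0 .
\end{equation}
To obtain it, approximate $\mu_0$ by nonnegative elements of $\cE$, minimize
the associated convex functionals, and use Theorem~\ref{thm:dmop}.

Fix $\delta\in(0,q-1)$ so small that
\[
s:=(1+\delta)(p-1)<s_1:=(p-1-\delta)(N+1)/N,
\]
and set $v_r(x)=r^{-p'}\bar v(rx)$. Since
$\int|\nabla T_k(\bar v)|^p\leq k\|\mu_0\|$, there is
$K_0\geq2^{p's+1}|B_1|$, independent of $M$, such that
\begin{equation}\label{eq:pin}
\int_{B_1}v_r^s\leq K_0
\end{equation}
for $r_0/2\leq r\leq r_0$.

Suppose that \eqref{eq:pin} holds for some $r\leq r_0$. Test the rescaled
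equation with $\zeta^p(1-(1+T_k(v_r))^{-\delta})$, where
$\zeta\in C_c^\infty(B_1)$ is a cut-off function equal to $1$ on $B_{1/2}$.
The rescaled measure has mass $r^{-N}\mu_0(B_r)\leq C$ in $B_1$. Letting
$k\to\infty$ and using Young's inequality, we get
\[
\int_{B_{1/2}}\frac{|\nabla v_r|^p}{(1+v_r)^{1+\delta}}
+M\,|B_{1/2}\cap\{v_r\geq1\}|\leq C+C\int_{B_1}(1+v_r)^s\leq C,
\]
with constants independent of $r$ and $M$. Sobolev's inequality for
$(1+v_r)^{(p-1-\delta)/p}$ gives $\int_{B_{1/2}}v_r^{s_1}\leq C$. Hence
\[
\int_{B_1}v_{r/2}^s=2^{N+p's}\int_{B_{1/2}}v_r^s
\leq2^{p's}|B_1|+CM^{-(1-s/s_1)} .
\]
We fix $M$ so large that the right hand side is at most $K_0$. By induction,
\eqref{eq:pin} holds for all $r\leq r_0$. By Chebyshev's inequality there is
$K_1\geq1$ such that
\begin{equation}\label{eq:E}
E:=B_{r_0}\cap\{\bar v\leq K_1d\}\quad\text{satisfies}\quad
|E\cap A_r|\geq|A_r|/2\quad\text{for $r\leq r_0$}.
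\end{equation}

\emph{Step 2: the nonlinearity.}
We shall choose positive constants $L$, $K\geq K_1$, $R$, $Q$, in this
order. For $y\geq0$ define
\begin{gather*}
W(x,y)=L\,\chi_E(x)\min\{(y/d(x)-K)^+,Q\}^{p-1},\\
G(x,y)=-M\min\{1,y/d(x)\}+W(x,y)+\ol\,\bigl((y-R-\bar v(x))^+\bigr)^{p-1},\\
g(x,y)=\ul\,y^{p-1},\qquad g(x,-y)=-G(x,y).
\end{gather*}
Then $(g_1)$ holds with constant $\alpha$, and the limit in $(g_2)$ equals
$g_*$. Since $W(x,\bar v)=0$, the function $-\bar v$ solves~\eqref{eq:main}
for $t=-1$.

Let $u$ be a solution for $t=0$. By Lemma~\ref{lem:hom}$(a)$ we have
$v=-u\geq0$, and
\[
-M\leq-\Delta_pv=G(x,v)\leq(L|x|^{-p}+\ol)\,v^{p-1}.
\]
Put $m(r)=r^{-p'}\min_{\overline{B_r}}v$, a continuous function on
$(0,r_0]$. The function $V=v+r^{p'}$ satisfies
$-\Delta_pV\geq-Mr^{-p}V^{p-1}$ in $B_{4r}$, and
$-\Delta_pV\leq Cr^{-p}V^{p-1}$ outside $B_{r/4}$. The local bound for
subsolutions and the weak Harnack inequality
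\cite[Theorems~1.3 and~1.2]{T} give
\[
\max_{A_r}V\leq C\Bigl(r^{-N}\int_{B_{2r}}V^s\Bigr)^{1/s}
\leq C\min_{\overline{B_r}}V .
\]
So there is $H$, depending on $L$ but not on $K,R,Q$, such that
\begin{equation}\label{eq:harnack}
m(r)\leq v/d\leq H(m(r)+1)\qquad\text{on $A_r$, for $r\leq r_0$}.
\end{equation}

\emph{Step 3: choice of the constants.}
Apply~\eqref{eq:picone} with $\eps=r^{p'}$ and a cut-off function between
$B_r$ and $B_{2r}$. This gives
\[
\int_{A_r}\frac{W(x,v)}{(v+r^{p'})^{p-1}}\leq C(N,p)(1+M)\,r^{N-p}.
\]
If $2K\leq m(r)\leq Q/H-1$, then by~\eqref{eq:harnack} the integrand is at
least $4^{1-p}Lr^{-p}$ on $E\cap A_r$. In view of~\eqref{eq:E}, we can fix
$L=L(N,p,M)$ so large that this is impossible. Thus
\begin{equation}\label{eq:forbidden}
m(r)\notin[2K,\,Q/H-1]\qquad\text{for all $r\leq r_0$}.
\end{equation}
Now $H$ is determined, and we set $K=\max\{K_1,H\}$.

Consider all nonnegative $y\in\W$ such that
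\begin{equation}\label{eq:class}
-M\leq-\Delta_py\leq\ol\,y^{p-1}\ \text{ in $\Omega$},\qquad
y\leq Hd\ \text{ in $B_{r_0}$}.
\end{equation}
On this class $\cN$ is bounded. Otherwise Lemma~\ref{lem:blow} would produce
a nonzero $z\geq0$ vanishing in $B_{r_0}$, contrary to
Lemma~\ref{lem:hom}$(b)$. The class is therefore bounded in $\W$, hence in
$L^\infty(\Omega)$. Let $R$ be a bound for it in $L^\infty(\Omega)$.

Finally we claim that, for some $Q\geq H(2K+1)$, every solution has
$m(r_0)<2K$. If not, \eqref{eq:forbidden} yields solutions $v_k$, with
$Q_k\to\infty$, whose minima over $\overline{B_{r_0}}$ diverge. The weak
Harnack inequality for $v_k+1$, applied along chains of balls, shows that
$v_k\to+\infty$ everywhere in $\Omega$. By~\eqref{eq:picone},
\[
\int\frac{\ol\,((v_k-R-\bar v)^+)^{p-1}-M}{(v_k+1)^{p-1}}\,\zeta^p
\leq\int|\nabla\zeta|^p\qquad\text{for $0\leq\zeta\in C_c^\infty(\Omega)$}.
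\]
In the limit we get $\ol\leq\lambda_1$, a contradiction. We fix such a $Q$.

\emph{Step 4: uniqueness.}
By continuity and~\eqref{eq:forbidden}, we have $m(r)<2K$ for all
$r\leq r_0$. Letting $r\to0$ gives $v(0)=0$, so that $m\equiv0$. Then
\eqref{eq:harnack} gives $v\leq Hd\leq Kd$ in $B_{r_0}$, and $W(x,v)=0$.
Hence $v$ satisfies~\eqref{eq:class}, and $v\leq R$. It follows that
$-\Delta_pv\leq0$, so $v=0$.\qed

\subsection*{Proof of $(b)$}
The construction uses the flat cores which occur for $p>2$, cf.~\cite{KV}.
Choose a connected open set $\Omega'\Subset\Omega$ with
$\lambda_1(\Omega')<\ol$, and with $|\Omega\setminus\Omega'|$ so small that
\begin{equation}\label{eq:narrow}
\ol\int|y|^p<2^{2-p}\int|\nabla y|^p
\quad\text{for all $y\in\W\setminus\{0\}$ vanishing in $\Omega'$}.
\end{equation}
Let $u_0\in C_c^\infty(\Omega\setminus\overline{\Omega'})$ be nonnegative
and equal to $1$ on a ball $B_\rho(x_0)$. Put
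$w=\eps((\rho^2-|x-x_0|^2)^+)^k$, where $k\geq3$ and $(k-1)(p-2)\geq2$.
Then $|\Delta_pw|\leq C\eps^{p-2}w\leq|\ul|w$ for small $\eps>0$.

The operator $\mathcal Lu=-\Delta_pu+|\ul|(u^+)^{p-1}$ obeys the weak
comparison principle. Define the continuous, compactly supported functions
\begin{gather*}
\mu_1=\mathcal Lu_0,\\
\mu_0=\mathcal L(u_0+w)-\mathcal Lu_0
=-\Delta_pw+|\ul|\bigl((1+w)^{p-1}-1\bigr)\geq(p-2)|\ul|w .
\end{gather*}
For $0\leq t\leq1$, the solution $u_t\in\W$ of $\mathcal Lu_t=\mu(t)$
satisfies $u_0\leq u_t\leq u_0+w$. Hence it solves~\eqref{eq:main} and
vanishes in $\Omega'$.

Any solution $u$ of~\eqref{eq:main} satisfies
$\mathcal Lu=\mu(t)-\ol(u^-)^{p-1}$, so $u\leq u_t$. In $\Omega'$ the
function $v=-u$ is therefore nonnegative and solves
$-\Delta_pv=\ol v^{p-1}$. As $\ol>\lambda_1(\Omega')$,
Lemma~\ref{lem:hom}$(b)$ gives $u=0$ in $\Omega'$. Test the difference of
the two equations with $y=u_t-u\geq u^-$. We obtain
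\[
2^{2-p}\int|\nabla y|^p\leq\ol\int(u^-)^{p-1}y\leq\ol\int y^p,
\]
and~\eqref{eq:narrow} gives $u=u_t$.\qed

\subsection*{Proof of $(c)$}
Put $r=1/(p-1)\neq1$ and $\varphi(s)=|s|^{p-2}s$, with inverse
$\psi(s)=|s|^{r-1}s$. Fix $a$ and $\vartheta$ such that
\[
(1-a)(r-1)>0,\qquad|1-a|(1+r)<1/8,\qquad0<\vartheta<p-1,
\]
taking $\vartheta=1$ if $p>2$. Let
\[
\kappa=r\Bigl(\frac p{1+\vartheta}-1\Bigr)>0,\qquad
\eps_j=2^{-j},\qquad s_j=\eps_j^r,\qquad\delta_j=\eps_j^{r+1/2}.
\]
Let $I_j=[1/(j+1),1/j]$, and let $P_j$ be the right half of $I_j$. We only
use $j\geq j_0$, with $j_0$ large, and set $X=1/j_0$. The positive constants
$c,C$ below depend only on $p,a,\vartheta$.

\emph{Step 1: a staircase.}
Define $y$ on $[0,X]$, with $y(0)=0$, as follows. On the left half of $I_j$
it is one positive arch of a sine, scaled so that $\psi(y)$ has integral
$s_j-s_{j+1}$ there. Its height is at most $Cj^{2/r}\eps_j$. On $P_j$ it
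consists of $\lceil\eps_j^{-3/4}\rceil$ full periods of a sine of amplitude
$\eps_j^a$, starting upwards from $0$. The function
$u_0(x)=\int_0^x\psi(y)$ satisfies
\[
s_{j+1}\leq u_0\leq s_j+\delta_j\ \text{ on $I_j$},\qquad
u_0\geq s_j\ \text{ on $P_j$},
\]
because $ar+3/4>r+1/2$.

On $[0,s_{j_0}]$ let $F$ interpolate linearly between the values
\[
F(0)=0,\qquad F(s_j-\delta_j)=\tfrac12\eps_j^{3/2},\qquad
F(s_j)=\eps_j^{3/2},
\]
and let $F(s)=F(s_{j_0})(s/s_{j_0})^{p-1}$ for $s\geq s_{j_0}$. Since
$\eps_j^{3/2}/\delta_j=s_j^{p-2}$, we have $0<F'(s)\leq Cs^{p-2}$ for a.e.
$s>0$. On $I_j$ we have $F(u_0)\leq C\eps_j^{3/2}$ and
$u_0+|y'|\leq C2^{-cj}$. For large $j_0$ it follows that, on $(0,X]$,
\begin{equation}\label{eq:flat}
\int_0^x\bigl(|y'|+F(u_0)\bigr)\leq\frac{x^{1/\kappa}}8,\qquad
u_0(x)<\frac x2\Bigl(\frac34x^{1/\kappa}\Bigr)^r .
\end{equation}

For $s\leq0$ put $F(s)=\Lambda(|s|^{p-1}+|s|^\vartheta)$, where
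$\Lambda>\lambda_1((0,X))$ will be fixed in Step~3. For $x>X$ put
$y(x)=-H(x-X)$, extend $u_0$ accordingly, and let $X'$ be its first zero
after $X$. We choose $H\geq\Lambda$ so large that
$\lambda_1((X,X'))>2\Lambda$. Finally, set
\[
\Omega=(0,X'),\qquad g=-F,\qquad\mu_1=F(u_0)-y' .
\]
Then $\mu_1$ is bounded and $g$ has the properties listed in the theorem,
with $\ul<0$ and $\ol=\Lambda$.

\emph{Step 2: the function $\mu_0$ and existence.}
The operator
\[
\cW[z](x)=\int_0^x\bigl(\psi(y)-\psi(y-z)\bigr)
\]
is order preserving. Let $z^*$ and $z_*$ be the primitives, vanishing at
$0$, of $F(u_0)$ and of $\frac14\sum_j\eps_j^{3/2}\chi_{P_j}$ respectively.
Then $0<z_*\leq z^*\leq C\eps_j^{3/2}$ on $I_j$. There the integrand of
$\cW[z^*]$ is at most $C\eps_j^{3r/2}$ if $r<1$, and at most
$C\eps_j^{a(r-1)+3/2}\leq C\eps_j^{r+3/8}$ if $r>1$. Hence, for large $j_0$,
\begin{equation}\label{eq:upper}
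\cW[z^*]<u_0\qquad\text{on $(0,X]$}.
\end{equation}
On $P_{j+1}$ we have $cj^{-2}\eps_j^{3/2}\leq z_*\leq\eps_{j+1}^a/4$, and
$y\geq\eps_{j+1}^a/2$ on one third of that interval. So, for large $j_0$,
\begin{equation}\label{eq:lower}
\cW[z_*]\geq cj^{-4}\eps_j^{a(r-1)+3/2}
=cj^{-4}\eps_j^{-(1-a)(r-1)}\delta_j\geq2\delta_j\qquad\text{on $P_j$}.
\end{equation}
This is where $p\neq2$ is used.

Put $b=u_0-\cW[z_*]$ and $\mu_0=\frac12\bigl(F(u_0)-F(b^+)\bigr)$. Then
$\mu_0$ is continuous on $\overline\Omega$ and positive in $\Omega$.
By~\eqref{eq:lower} we have $b\leq s_j-\delta_j$ on $P_j$, so
$z_*'\leq\mu_0$ in $\Omega$. The operator
$\mathcal Lu=-(\varphi(u'))'+F(u^+)$ obeys the weak comparison principle,
and
\[
\mathcal Lu_0=\mu_1,\qquad\mathcal Lb=\mu_1+z_*'-2\mu_0\leq\mu_1-\mu_0 .
\]
Fix $t\in[-1,0]$ and write $f=\mu(t)$. The solution $u_t\in\W$ of
$\mathcal Lu_t=f$ satisfies $b\leq u_t\leq u_0$. By~\eqref{eq:upper} it is
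positive on $(0,X]$. Since $f\geq H$ on $(X,X')$, it is nonnegative there
too. Thus $u_t$ is a solution of~\eqref{eq:main}, and it is the only
nonnegative one.

Let $u$ be any solution of~\eqref{eq:main}. Then $u\in C^1(\overline\Omega)$
and $(\varphi(u'))'=F(u)-f$. Since $\mathcal Lu\leq f$, we have $u\leq u_0$.
It remains to prove that $u\geq0$.

\emph{Step 3: $u'(0)\geq0$.}
Suppose that $\varphi(u'(0))=-\delta<0$, and let
$\tau=\min\{X,\delta^\kappa\}$. By~\eqref{eq:flat},
$\int_0^\tau|f|\leq\delta/8$. Let $x_1$ be the smaller of $\tau$ and the
first positive zero of $u$, and let $m=\max_{[0,x_1]}|u|$. On $[0,x_1]$ the
function
\[
e=\Bigl(|u'|^p+p'\int_u^0F\Bigr)^{1/p'}
\]
satisfies $e(0)=\delta$ and $(e^{p'})'=-p'fu'$. Hence $|e'|\leq|f|$ and
$|e-\delta|\leq\delta/8$. In particular,
\begin{equation}\label{eq:depth}
\Lambda(m^p+m^{1+\vartheta})\leq C\delta^{p'} .
\end{equation}

The function $Z=\varphi(u')+\int_0^xf$ has $Z'=F(u)\geq0$. It divides
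$[0,x_1]$ into at most three intervals, on which $Z<-\delta/2$,
$|Z|\leq\delta/2$ and $Z>\delta/2$ respectively. On the first and the third,
$u$ is monotone and $|u'|\geq(3\delta/8)^r$. On the second we have
$|\varphi(u')|\leq5\delta/8$ and $e\geq7\delta/8$, so that
$mZ'\geq\int_u^0F\geq c\delta^{p'}$. Each of the three intervals thus has
length at most $Cm\delta^{-r}$. By~\eqref{eq:depth},
\[
x_1\leq C\min\bigl\{\Lambda^{-1/p},\,
\Lambda^{-1/(1+\vartheta)}\delta^\kappa\bigr\}.
\]
We fix $\Lambda$, depending only on $C$, $p$, $\vartheta$ and $X$, so that
this gives $x_1\leq\tau/2$. Then $u(x_1)=0$ and
$\varphi(u'(x_1))=e(x_1)\geq7\delta/8$. It follows that
$\varphi(u')\geq3\delta/4$ on $[x_1,\tau]$. By~\eqref{eq:flat},
\[
u(\tau)\geq\frac\tau2\Bigl(\frac34\tau^{1/\kappa}\Bigr)^r>u_0(\tau),
\]
a contradiction.

\emph{Step 4: $u\geq0$.}
The function $z=y-\varphi(u')$ satisfies $z(0)\leq0$ and
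\[
z'=F(u_0)-F(u)+t\mu_0\leq F(u_0).
\]
Hence $z\leq z^*$, and $u=u_0-\cW[z]>0$ on $(0,X]$ by~\eqref{eq:upper}.
On $(X,X')$ we have $f\geq\Lambda$, while
$F(s)\leq\Lambda+2\Lambda|s|^{p-1}$ for $s\leq0$. Testing with $u^-$ gives
\[
\int_X^{X'}|(u^-)'|^p\leq2\Lambda\int_X^{X'}(u^-)^p .
\]
Since $\lambda_1((X,X'))>2\Lambda$, we conclude that $u^-=0$, so
$u=u_t$.\qed

\end{document}
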